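\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newenvironment{pff}{{\em Proof:}}{\ \rule{1.5mm}{3mm}\medskip}

\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\andeqn}{\qquad\text{and}\qquad}

\title[Embedding of exact C*-algebras]{A direct embedding of separable
exact C*-algebras in the Cuntz algebra $\mathcal{O}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kirchberg's theorem that every separable exact
C*-algebra embeds in the Cuntz algebra $\Ot$, unitally if the algebra is
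unital. The proof starts from the tensor product definition of
exactness. Its only outside ingredient, beyond basic C*-algebra theory,
is the factorization theorem for completely bounded maps, and the only
property of $\Ot$ it uses is the relation satisfied by the two
generators. The embedding is a corner of a limit of conjugates of a
given faithful representation, and the conjugating unitaries are
products of explicit reflections.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A C*-algebra $A$ is {\em exact} if, for every C*-algebra $B$ and every
closed ideal $J \subset B$, the kernel of the map
$A \otimes B \to A \otimes (B/J)$ of minimal tensor products is
$A \otimes J$. In 1994 Kirchberg announced that every separable exact
C*-algebra is isomorphic to a subalgebra of $\Ot$ \cite{Kr2}. The first
published proof is due to Kirchberg and Phillips (Theorem 2.8 of
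\cite{KP}), and the theorem is a basic tool in the classification of
purely infinite C*-algebras. We prove it here by a direct construction
(Theorem \ref{T:main} and Corollary \ref{C:nonunital}). The further
results of \cite{KP}, on tensor products and continuous fields, are not
treated.

The proof in \cite{KP}, also presented in Section 6.3 of \cite{Rr2},
begins with the structure of nuclear maps on purely infinite simple
C*-algebras. This is combined with Elliott's isomorphism
$\Ot \otimes \Ot \cong \Ot$ \cite{Rr1} to obtain a uniqueness theorem
for embeddings, and to embed quasidiagonal exact algebras. The general
case is then reached through Voiculescu's theorem that cones are
quasidiagonal \cite{Vc}, a crossed product by $\mathbb{Z}$, and a
lifting theorem of Effros and Haagerup \cite{EH}. Gabe's proofs of an
ideal related version (Theorem 6.1 of \cite{Gb1} and Theorem 14.1 of
\cite{Gb2}) also rest on a uniqueness theorem and pass through a crossed
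product. For nuclear algebras, Bouwen and Gabe \cite{BG} deduce the
embedding theorem from a classification of homomorphisms by $KK$-theory.
The proof below needs none of these results. It also does not use the
simplicity, nuclearity, or K-theory of $\Ot$.

The idea is as follows. Let $A$ act faithfully on $H$. Exactness gives
isometries which almost commute with $A \otimes 1$ and whose ranges are
finite dimensional in the $H$ direction. Using a quasicentral
approximate identity, we patch each of them to the identity operator,
obtaining isometries $v_n \in L(H) \otimes \Ot$. The projections
$p_n = 1 - v_n v_n^*$ almost commute with $A \otimes 1$, so compression
to $p_n$ is almost multiplicative on $A$. The main point is that one can
arrange $v_n^* v_{n+1} \geq 0$. A reflection, given by a formula in
$v_n$ and $v_{n+1}$, then carries $p_n$ to $p_{n+1}$, and it almost
commutes with $A \otimes 1$ because $v_n$ and $v_{n+1}$ do. The
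reflections move all the compressions into one corner, a copy of $\Ot$,
where they converge to an embedding.

Several of the ingredients are known. Lemma \ref{L:exact} is due to
Kirchberg \cite{Kr1}, and its proof is the standard one (see \cite{Ps}
and Section 3.9 of \cite{BO}). Proposition \ref{P:isom} is a form of his
theorem that exact algebras are nuclearly embeddable; for related uses
of that theorem, see \cite{Dd} and Section 1 of \cite{KP}. The patching
formula is the one by which Blackadar and Cuntz \cite{BC} turn a scaling
element $x$ into the isometry $x + (1 - x^* x)^{1/2}$. The reflection is
an operator version of Householder's \cite{Hs}. The passage to the limit
is a one-sided form of Elliott's intertwining argument \cite{El}, as at
the end of the proof of Lemma 2.2 of \cite{KP}. What appears to be new
is the use of almost central scaling elements, arranged so that
$v_n^* v_{n+1} \geq 0$. This replaces both the existence and the
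uniqueness arguments of the earlier proofs.

Section 1 contains the consequence of exactness that we need and the
lemma on reflections. Section 2 contains the construction of the
embedding. We finish this introduction with notation and three standard
facts.

We write $L(H)$ and $K(H)$ for the bounded and the compact operators on
a Hilbert space $H$, and $M_k$ for the $k \times k$ matrices. All
tensor products of C*-algebras are minimal. The algebra $\Ot$ \cite{Cn}
is generated by isometries $s_1$ and $s_2$ with
$s_1 s_1^* + s_2 s_2^* = 1$, and we fix a faithful unital representation
of it on a Hilbert space $H_0$. The isometries
\[
t_i = s_2^i s_1 \qquad (i = 0, 1, 2, \dots)
\]
satisfy $t_i^* t_j = 0$ for $i \neq j$. For $k \geq 1$, the range
projections of the $k$ isometries $t_0, \dots, t_{k-2}, s_2^{k-1}$ add
up to $1$, so that $M_k \otimes \Ot \cong \Ot$.

\begin{thm}\label{T:cb}
(Haagerup, Paulsen, Wittstock; see Theorems 8.2 and 8.4 of \cite{Pl},
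or Appendix B of \cite{BO}.)
Let $X$ be a subspace of a unital C*-algebra $C$, and let
$\Phi : X \to L(H)$ be completely contractive. Then there are a unital
representation $\sigma$ of $C$ on a Hilbert space $H'$ and isometries
$S, T : H \to H'$ such that $\Phi(x) = S^* \sigma(x) T$ for all
$x \in X$.
\end{thm}

The next lemma is the usual construction of a quasicentral approximate
identity \cite{AP}, \cite{Ar}.

\begin{lem}\label{L:qc}
Let $Q_1 \leq Q_2 \leq \cdots$ be finite rank projections on $H$
converging strongly to $1$, let $F \subset L(H)$ be finite, and let
$\ep > 0$. Then some convex combination $e$ of the $Q_l$ satisfies
$\| ea - ae \| < \ep$ for all $a \in F$.
\end{lem}

\begin{pff}
The sequence $l \mapsto (Q_l a - a Q_l)_{a \in F}$ in
$\bigoplus_{a \in F} K(H)$ is bounded and tends to zero strongly. Since
the dual of $K(H)$ is the trace class, it tends to zero weakly. By the
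Hahn-Banach theorem, zero is in the norm closure of its convex hull.
\end{pff}

\begin{lem}\label{L:comm}
Let $u$ be a unitary in a unital C*-algebra, and set
$\delta_u(x) = \| ux - xu \| = \| u x u^* - x \|$. Then $\delta_u$ is a
seminorm, $\delta_u(1) = 0$, and:

(1) $\delta_u(x^*) = \delta_u(x)$ and
$\delta_u(xy) \leq \delta_u(x) \| y \| + \| x \| \delta_u(y)$.

(2) $\delta_u(x^{-1}) \leq \| x^{-1} \|^2 \delta_u(x)$ if $x$ is
invertible.

(3) $\delta_u(\cos h) \leq \delta_u(h)$ and
$\delta_u(\sin h) \leq \delta_u(h)$ if $h$ is selfadjoint.
\end{lem}

\begin{pff}
Only (3) needs comment. By (1), we have
$\delta_u(\exp(ih)) \leq N \delta_u(\exp(ih/N))$ for all $N \geq 1$,
and the right hand side tends to $\delta_u(h)$ as $N \to \infty$. Now
take real and imaginary parts.
\end{pff}

\section{Almost commuting isometries and reflections}

This section has two independent results. Proposition \ref{P:isom}
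produces isometries which almost commute with an exact C*-algebra.
Lemma \ref{L:refl} exchanges two isometries by a unitary, with control
on commutators.

\begin{ntn}\label{N:setup}
In this section and the next, $H$ is a separable Hilbert space, and
$Q_1 \leq Q_2 \leq \cdots$ are nonzero finite rank projections on $H$
converging strongly to $1$. We set
\[
D = L(H) \otimes \Ot \subset L(H \otimes H_0).
\]
When an operator $a \in L(H)$ is added to or multiplied by an operator
on $H \otimes H_0$, it stands for $a \otimes 1$.
\end{ntn}

The definition of exactness enters through the following lemma.

\begin{lem}\label{L:exact}
Let $A \subset L(H)$ be an exact C*-algebra, let $E \subset A$ be a
finite dimensional subspace, and let $0 < \lambda < 1$. Then there is
$m$ such that
\[
\| (Q_m \otimes 1) x (Q_m \otimes 1) \| \geq \lambda \| x \|
\]
for all $k$ and all $x \in E \otimes M_k$.
\end{lem}

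\begin{pff}
Suppose not. Then for every $m$ there is $x_m \in E \otimes M_{k(m)}$
with
\[
\| x_m \| = 1 \andeqn
\| (Q_m \otimes 1) x_m (Q_m \otimes 1) \| < \lambda.
\]
Set $B = \prod_m M_{k(m)}$ and $J = \bigoplus_m M_{k(m)}$, and let
$\pi_m : B \to M_{k(m)}$ be the coordinate maps. Since $E$ is finite
dimensional, the matrix coefficients of the $x_m$ with respect to a
fixed basis of $E$ are bounded in norm, uniformly in $m$. So there is
$x \in E \otimes B$ with $(\id \otimes \pi_m)(x) = x_m$ for all $m$. If
$y \in A \otimes J$, then $\| (\id \otimes \pi_m)(y) \| \to 0$, and
therefore $\| x - y \| \geq 1$. By exactness, the image $\overline{x}$
of $x$ in $A \otimes (B/J)$ has norm at least $1$.

On the other hand, fix $l$. Since $L(Q_l H)$ is a matrix algebra, the
norm in $L(Q_l H) \otimes (B/J)$ is the limit superior of the norms of
the coordinates. As $Q_l \leq Q_m$ for $m \geq l$, we get
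\[
\| (Q_l \otimes 1) \overline{x} (Q_l \otimes 1) \|
 = \limsup_{m \to \infty} \| (Q_l \otimes 1) x_m (Q_l \otimes 1) \|
 \leq \lambda.
\]
The minimal tensor norm is spatial and $Q_l \to 1$ strongly, so
$\| \overline{x} \| \leq \lambda$. This is a contradiction.
\end{pff}

\begin{prp}\label{P:isom}
Let $A \subset L(H)$ be an exact C*-algebra containing $1$, let
$F \subset A$ be a finite set of unitaries, and let $\ep > 0$. Then
there is an isometry $V \in L(H \otimes H_0)$ such that:

(1) $Q_m V = V$ for all sufficiently large $m$.

(2) $V b \in D$ for all $b \in K(H)$.

(3) $\| u V - V u \| < \ep$ for all $u \in F$.
\end{prp}

\begin{pff}
Choose $\lambda \in (0, 1)$ with $2 (2 - 2 \lambda)^{1/2} < \ep$. Set
$E = \spn(F \cup \{ 1 \})$, and choose $m$ as in Lemma \ref{L:exact}.
Then $Q_m a Q_m \mapsto \lambda a$ is a well defined complete
contraction from $Q_m E Q_m \subset L(Q_m H)$ to $L(H)$. Apply Theorem
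\ref{T:cb} to it, obtaining $\sigma$, $S$, and $T$. Restricting to the
invariant subspace generated by $SH$ and $TH$, we may assume that
$\sigma$ acts on a separable space. It is then a direct sum of at most
countably many copies of the identity representation of $L(Q_m H)$.
The components of $S$ and $T$, padded with zeros if necessary, are
operators $S_i, T_i \in Q_m L(H)$, for $i \geq 0$, such that
\[
\sum_i S_i^* S_i = \sum_i T_i^* T_i = 1 \andeqn
\sum_i S_i^* a T_i = \lambda a \quad (a \in E).
\]
The first two sums converge strongly and the third weakly. Define
\[
V = \sum_i T_i \otimes t_i \andeqn W = \sum_i S_i \otimes t_i.
\]
For every finite set $I$ of indices,
\[
\Big( \sum_{i \in I} T_i \otimes t_i \Big)^*
\Big( \sum_{i \in I} T_i \otimes t_i \Big)
 = \sum_{i \in I} T_i^* T_i \otimes 1.
\]
So the series for $V$ converges strongly to an isometry, and the same
holds for $W$. Clearly (1) holds. If $b$ is compact, then
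$\sum_i b^* T_i^* T_i b$ converges in norm, so
$V b = \sum_i T_i b \otimes t_i$ also converges in norm. This
proves (2).

For $a \in E$ we have $W^* a V = \lambda a$. If $u \in E$ is unitary, it
follows that
\[
(uV - Wu)^* (uV - Wu)
 = 2 - (W^* u V)^* u - u^* (W^* u V) = 2 - 2 \lambda.
\]
Using this for $u \in F$ and for $1$, we obtain
\[
\| uV - Vu \| \leq \| uV - Wu \| + \| W - V \|
 = 2 (2 - 2 \lambda)^{1/2} < \ep,
\]
which is (3).
\end{pff}

Two unit vectors with nonnegative inner product are exchanged by the
reflection in the line through their sum. The same formula works for
isometries.

\begin{lem}\label{L:refl}
Let $v$ and $w$ be isometries in a unital C*-algebra such that
$h = v^* w$ is positive. Then
\[
z = (v + w) (1 + h)^{-1} (v + w)^* - 1
\]
is a selfadjoint unitary with $z v = w$. For every unitary $u$, it
satisfies
\[
\delta_u(z) \leq 8 \big( \delta_u(v) + \delta_u(w) \big).
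\]
\end{lem}

\begin{pff}
Set $y = v + w$. Since $w^* v = h^* = h$, we have $y^* v = 1 + h$ and
$y^* y = 2 (1 + h)$. Thus $z = 2 q - 1$, where
$q = y (y^* y)^{-1} y^*$ is a projection, and $z v = y - v = w$.

Set $\eta = \delta_u(v) + \delta_u(w)$. We have $\| y \| \leq 2$ and
$\| (1 + h)^{-1} \| \leq 1$. By Lemma \ref{L:comm}, each of
$\delta_u(y)$, $\delta_u(h)$, and $\delta_u((1 + h)^{-1})$ is at most
$\eta$. The product rule now gives
$\delta_u(z) \leq 2 \eta + 4 \eta + 2 \eta$.
\end{pff}

\section{The embedding in $\Ot$}

The isometries of Proposition \ref{P:isom} need not lie in $D$. We first
modify them so that they do, and so that Lemma \ref{L:refl} applies to
each consecutive pair. In the following lemma, (3) will identify the
target of the embedding and (4) will give injectivity.

\begin{lem}\label{L:seq}
Let $A \subset L(H)$ be an exact C*-algebra containing $1$, and let
$u_1, u_2, \dots$ be unitaries in $A$. Write $\delta_j$ for
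$\delta_{u_j \otimes 1}$. Then there are a subsequence
$P_1, P_2, \dots$ of $Q_1, Q_2, \dots$ and isometries
$v_0, v_1, \ldots \in D$ such that:

(1) $v_n^* v_{n+1} \geq 0$ for $n \geq 0$.

(2) $\delta_j(v_n) \leq 5 \cdot 2^{-n}$ for $1 \leq j \leq n$.

(3) $1 - v_0 v_0^* = P_1 \otimes s_2 s_2^*$.

(4) $1 - v_n v_n^* \geq P_n \otimes s_1 s_1^*$ for $n \geq 1$.
\end{lem}

\begin{pff}
For $n \geq 1$, apply Proposition \ref{P:isom} with
$F = \{ u_1, \dots, u_n \}$ and $\ep = 2^{-n}$, and let $V_n$ be the
resulting isometry multiplied on the left by $1 \otimes t_n$. Since
$1 \otimes t_n \in D$ commutes with $L(H) \otimes 1$, the isometry $V_n$
still satisfies the conclusions of that proposition. Choose the
subsequence $(P_n)$ so that $P_n V_n = V_n$ for all $n \geq 1$.

Next, for $n \geq 1$, use Lemma \ref{L:qc} to choose a convex
combination $e_n$ of $P_{n+1}, P_{n+2}, \dots$ such that
$\delta_j(e_n) \leq 2^{-n}$ for $j \leq n$. Also set
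$V_0 = P_1 \otimes t_0$ and $e_0 = P_1$. For all $n \geq 0$, define
\[
c_n = \cos (\tfrac{\pi}{2} e_n), \qquad
d_n = \sin (\tfrac{\pi}{2} e_n), \andeqn
v_n = V_n d_n + c_n.
\]
The $e_n$ are commuting positive contractions of finite rank. Hence the
$c_n$ are positive and commute with each other, and $d_n$ has finite
rank. In particular, $v_n \in D$.

Since $e_m P_{m+1} = P_{m+1}$, we have $c_m P_{m+1} = 0$. Also
$P_{m+1} V_n = V_n$ for $0 \leq n \leq m + 1$, and
$t_n^* t_{n+1} = 0$. Therefore
\[
c_m V_n = 0 \quad (0 \leq n \leq m + 1) \andeqn
V_n^* V_{n+1} = 0 \quad (n \geq 0).
\]
Moreover, $d_n V_n^* V_n d_n = d_n^2$ for all $n \geq 0$. (For $n = 0$,
this holds because $V_0^* V_0 = d_0 = P_1$.) It follows that
$v_n^* v_n = d_n^2 + c_n^2 = 1$, and that
\begin{align*}
v_n^* v_{n+1}
 &= d_n V_n^* V_{n+1} d_{n+1} + d_n (c_{n+1} V_n)^*
    + c_n V_{n+1} d_{n+1} + c_n c_{n+1} \\
 &= c_n c_{n+1} \geq 0.
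\end{align*}
This proves (1). For $1 \leq j \leq n$, Lemma \ref{L:comm} gives
\[
\delta_j(v_n) \leq \delta_j(V_n) + \delta_j(d_n) + \delta_j(c_n)
 \leq (1 + \pi) 2^{-n},
\]
which proves (2). Part (3) follows from
$v_0 = P_1 \otimes s_1 + (1 - P_1) \otimes 1$. Finally, for $n \geq 1$
we have $s_1^* t_n = 0$ and $P_n c_n = 0$. So
$(P_n \otimes s_1^*) v_n = 0$, which proves (4).
\end{pff}

\begin{thm}\label{T:main}
Every separable unital exact C*-algebra $A$ admits an injective unital
homomorphism to $\Ot$.
\end{thm}

\begin{pff}
Represent $A$ faithfully and unitally on a separable Hilbert space $H$,
and choose unitaries $u_1, u_2, \ldots \in A$ with dense linear span.
Let $P_n$ and $v_n$ be as in Lemma \ref{L:seq}, and set
$p_n = 1 - v_n v_n^*$. Lemma \ref{L:refl} provides selfadjoint unitaries
$z_0, z_1, \ldots \in D$ such that
\[
z_n v_n = v_{n+1} \andeqn
\delta_j(z_n) \leq 60 \cdot 2^{-n} \quad (1 \leq j \leq n).
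\]
Then $z_n p_{n+1} z_n = p_n$. So the unitaries
$w_n = z_0 z_1 \cdots z_{n-1}$ satisfy $w_n p_n w_n^* = p_0$.

For fixed $j$, the numbers
\[
\| w_{n+1} u_j w_{n+1}^* - w_n u_j w_n^* \| = \delta_j(z_n)
\]
are summable over $n$. Since the $u_j$ have dense span, the norm limit
\[
\alpha(a) = \lim_{n \to \infty} w_n a w_n^*
\]
exists for every $a \in A$, and defines a unital homomorphism
$\alpha : A \to D$. Its range commutes with $p_0$, because
\[
\| \alpha(u_j) p_0 - p_0 \alpha(u_j) \|
 = \lim_{n \to \infty} \delta_j(p_n)
 \leq \lim_{n \to \infty} 2 \delta_j(v_n) = 0.
\]
Hence $\ph(a) = p_0 \alpha(a) p_0$ defines a unital homomorphism
$\ph : A \to p_0 D p_0$. It is injective, since Lemma \ref{L:seq} (4)
gives
\[
\| \ph(a) \| = \lim_{n \to \infty} \| p_n a p_n \|
 \geq \lim_{n \to \infty} \| P_n a P_n \otimes s_1 s_1^* \| = \| a \|.
\]
Let $k$ be the rank of $P_1$. By Lemma \ref{L:seq} (3),
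\[
p_0 D p_0 = P_1 L(H) P_1 \otimes s_2 \Ot s_2^*
 \cong M_k \otimes \Ot \cong \Ot,
\]
and the theorem follows.
\end{pff}

\begin{cor}\label{C:nonunital}
Every separable exact C*-algebra $A$ is isomorphic to a subalgebra
of $\Ot$.
\end{cor}

\begin{pff}
It suffices to recall why the unitization $A^{\dagger}$ is exact. Let
$\chi : A^{\dagger} \to \C$ be the character with kernel $A$, let $J$ be
a closed ideal in $B$, and suppose that $x \in A^{\dagger} \otimes B$
has image zero in $A^{\dagger} \otimes (B/J)$. Then
$b = (\chi \otimes \id)(x)$ is in $J$. The element $x - 1 \otimes b$
lies in $A \otimes B$ and has image zero in $A \otimes (B/J)$, so it
lies in $A \otimes J$. Thus $x \in A^{\dagger} \otimes J$.
\end{pff}

\begin{rmk}
The algebra $\Ot \otimes \Ot$ is nuclear, and hence exact. Theorem
\ref{T:main} therefore gives a unital homomorphism
$\Ot \otimes \Ot \to \Ot$ without any appeal to the isomorphism
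$\Ot \otimes \Ot \cong \Ot$. In Remark 3.8 of \cite{KP}, Kirchberg and
Phillips observe that such a homomorphism could replace the isomorphism
in their proof that $\Ot \otimes A \cong \Ot$ for simple separable
unital nuclear $A$, but that they see no appreciably easier way to
obtain one. The construction above provides such a way.
\end{rmk}

\end{document}
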